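# A conjecture of Hopf and second intermediate Ricci curvature in dimension eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known closed even-dimensional manifolds with positive sectional curvature and vanishing Euler characteristic all have dimension $2 \bmod 4$. The same is true if one only asks for positive second intermediate Ricci curvature, $\mathrm{Ric}_2>0$. We construct $SO(3)$-invariant metrics with $\mathrm{Ric}_2>0$ on $S^2\times S^3\times S^3$. Hence the $\mathrm{Ric}_2$ version of Hopf's conjecture also fails in a dimension divisible by four, even with symmetry. The main tool is an invariant metric on $SU(2)^3$ whose nearly flat planes are governed by a smooth conic.

## 1. Introduction

Hopf conjectured that positive sectional curvature forces a closed manifold of even dimension to have positive Euler characteristic. Much of the evidence came from the Grove symmetry program. Kennard, Wiemeler and Wilking [KWW] proved the conjecture for metrics invariant under a $5$-torus. Nienhaus [N] lowered the rank to four by improving the four-periodicity theorem, and Nienhaus and Wulle [NW] lowered it to three.

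In general the conjecture is false. After Brendle and Hung [BH] found a positively curved metric on $S^2\times S^2$, such metrics were constructed on $S^3\times S^3$ [GFL], on $S^7\times S^7$ [LP, Wu], and on $S^{15}\times S^{15}$ [LPW]. Wulle's metrics on $S^7\times S^7$ admit a circle action.

Two questions remain. Does the conjecture hold with $T^2$-symmetry? And does it hold in dimensions divisible by four?

The second question is also of interest under the next weaker curvature condition. A metric has $\mathrm{Ric}_2>0$ if
$$\sec(X,Y)+\sec(X,Z)>0\qquad\text{for all orthonormal }X,Y,Z.$$
Both $S^3\times S^3$ and $S^7\times S^7$ were known to carry such metrics before they were known to carry positive curvature [Mo, DDGR]. To our knowledge, no example with $\chi\le 0$ was known in a dimension divisible by four, and the available evidence pointed the other way:

**Theorem** ([KMN] for rank ten, [DKK] for rank nine). *Let $M^{4n}$ be a closed, orientable Riemannian manifold with $\mathrm{Ric}_2>0$ and an effective isometric $T^9$-action. Then $\chi(M)>0$.*

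We prove the following.

**Theorem A.** *The manifold $S^2\times S^3\times S^3$ admits metrics with $\mathrm{Ric}_2>0$ that are invariant under an effective $SO(3)$-action. They can be chosen arbitrarily $C^\infty$-close to a normal homogeneous metric.*

**Corollary A′.** *There is a closed, simply connected manifold of dimension divisible by four with $\mathrm{Ric}_2>0$ and $\chi=0$. In the theorem above, the torus can be neither omitted nor replaced by a circle.*

Theorem A falls short of answering either question for sectional curvature. In fact, the metrics constructed here are not positively curved; see Remark 3.5.

We realize the manifold as a circle quotient of $G=SU(2)^3$. Identify $\mathfrak{su}(2)$ with $(\mathbb R^3,\times)$. Call a collection of elements of $\mathfrak g=(\mathbb R^3)^3$ *aligned* if all their components are multiples of one unit vector $u\in\mathbb R^3$. Theorem A rests on the following estimate.

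**Theorem B.** *Arbitrarily close to the bi-invariant metric, there are left-invariant metrics on $SU(2)^3$ with $\mathrm{Ric}_2\ge0$ for which $\sec(X,Y)+\sec(X,Z)$ is at least a positive multiple of the squared distance from the dual triple of covectors to the aligned triples.*

Aligned triples are tangent to totally geodesic flat $3$-tori, and some of these tori are horizontal for the circle action. We remove the horizontal ones in two steps. First, a perturbation makes the geodesic flow drift away from each of them. Then we add a sum of squares whose second derivative along this drift supplies curvature.

Several ingredients come from earlier work:

- The expansion in Lemma 2.1 is a variant of the power series of Huizenga and Tapp [HT].
- Combining a left- and a right-invariant metric as in Lemma 3.1 is Wilking's doubling construction [Wi].
- Gaining curvature from a second derivative along a drifting moment is an idea of Fang and Wu (see the account in [LX]), also used in [DHL, LX].

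The new points are the description of the nearly flat planes by a conic and the construction of a drift that moves every horizontal torus.

### 1.1. Structure

Section 2 treats invariant metrics near the bi-invariant one and contains the proof of Theorem B. In Section 3 we pass to the circle quotient and prove Theorem A.

## 2. An invariant metric on $SU(2)^3$

In this section we prove Theorem B, in the precise form of Proposition 2.4.

We describe metrics by their cometrics $Q$, viewed as maps from covectors to vectors. For covectors $\xi,\eta$ we write
$$K(\xi,\eta)=g\big(R(Q\xi,Q\eta)Q\eta,Q\xi\big).$$
For orthonormal $\xi,\eta$ this is the sectional curvature of the dual plane. We identify $\mathfrak g^*$ with $\mathfrak g$ by the standard inner product.

### 2.1. Basic results on invariant metrics

Let $\Psi$ be a symmetric endomorphism of $\mathfrak g$. For small $t\ge 0$, denote by $k_{t\Psi}$ the function $K$ of the left-invariant cometric $Q=1+t\Psi$. By inversion, the right-invariant cometric $1+t\Psi$ has the same function.

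For $\xi,\eta\in\mathfrak g$ put
$$\sigma=[\xi,\eta],\quad a=[\xi,\Psi\eta],\quad b=[\Psi\xi,\eta],\quad d=[\Psi\xi,\Psi\eta],\quad p=[\xi,\Psi\xi],\quad q=[\eta,\Psi\eta].$$
Let $\rho$ be the largest of the norms of these six vectors, and define
$$C_\Psi(\xi,\eta)=\langle\Psi a,a\rangle+\langle\Psi a,b\rangle+\langle\Psi b,b\rangle-\langle\Psi p,q\rangle-\langle d,a+b\rangle .$$

**Lemma 2.1.** *With constants depending only on $\Psi$,*
$$k_{t\Psi}=\tfrac14|\sigma|^2+t^3C_\Psi+O\big(t|\sigma|^2+t^2|\sigma|\rho+t^4\rho^2\big).$$
*In particular, $k_{t\Psi}\ge\frac18|\sigma|^2+t^3C_\Psi-O(t^4\rho^2)$ for small $t$.*

*Proof.* Put $X=Q\xi$ and $Y=Q\eta$, so that
$$[\xi,Y]=\sigma+ta,\qquad [X,\eta]=\sigma+tb,\qquad [X,Y]=\sigma+t(a+b)+t^2d .$$
The curvature formula for left-invariant metrics [CE, Chapter 3] becomes
$$k_{t\Psi}=\tfrac{t^2}4\langle Q(a-b),a-b\rangle+\tfrac12\big\langle[X,Y],2\sigma+t(a+b)\big\rangle-\tfrac34\big\langle Q^{-1}[X,Y],[X,Y]\big\rangle-t^2\langle Qp,q\rangle .$$
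We expand in $t$.

- The constant term is $\frac14|\sigma|^2$.
- The coefficient of $t$ is $\frac34\langle\Psi\sigma,\sigma\rangle$.
- The coefficient of $t^2$ is $-\langle a,b\rangle-\langle p,q\rangle+O(|\sigma|\rho)$. This is $O(|\sigma|\rho)$, because the Jacobi identity gives $\langle a,b\rangle+\langle p,q\rangle=\langle\sigma,d\rangle$.
- Up to $O(|\sigma|\rho)$, the coefficient of $t^3$ is
$$\tfrac14\langle\Psi(a-b),a-b\rangle+\tfrac34\langle\Psi(a+b),a+b\rangle-\langle d,a+b\rangle-\langle\Psi p,q\rangle=C_\Psi .$$

The remainder is $O(t^4\rho^2)$. The inequality follows by absorbing the first two error terms into $\frac18|\sigma|^2+O(t^4\rho^2)$. ∎

### 2.2. The conic

Let
$$B=\begin{pmatrix}0&6&3\\6&0&2\\3&2&0\end{pmatrix}$$
act on $\mathfrak g$ by $(B\xi)_i=\sum_jB_{ij}\xi_j$. For $i<j$ put $c_{ij}=\xi_i\times\eta_j+\xi_j\times\eta_i$, and define
$$S(\xi,\eta)=2\,|6c_{12}+3c_{13}+2c_{23}|^2+9\,|4c_{12}+c_{13}|^2 .$$

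**Lemma 2.2.** *If $[\xi,\eta]=0$, then $C_B(\xi,\eta)=S(\xi,\eta)$.*

*Proof.* On commuting pairs, $C_B$ is the coefficient of $t^3$ in $k_{tB}$. Thus both sides are multiplied by the squared determinant under a change of basis of the pair.

In a commuting pair, $\xi_i$ and $\eta_i$ are linearly dependent for each $i$. After a change of basis, a dense set of such pairs therefore has the form
$$\xi=(\lambda\eta_1,0,w),\qquad \eta=(\eta_1,\eta_2,0).$$
By continuity it suffices to treat these. Write
$$n=\eta_1\times\eta_2,\qquad x=c_{12}=\lambda n,\qquad y=c_{13}=w\times\eta_1,\qquad z=c_{23}=w\times\eta_2 .$$
From $B\xi=(3w,\,6\lambda\eta_1+2w,\,3\lambda\eta_1)$ and $B\eta=(6\eta_2,\,6\eta_1,\,3\eta_1+2\eta_2)$ we get
$$a=(6x,0,3y+2z),\qquad b=(3y,6x+2z,0),\qquad d=(18z,12y,6x),$$
$$p=3\lambda(-y,0,y),\qquad q=6(n,-n,0).$$
The five terms of $C_B$ have the following coefficients.

| | $\langle x,x\rangle$ | $\langle y,y\rangle$ | $\langle z,z\rangle$ | $\langle x,y\rangle$ | $\langle x,z\rangle$ | $\langle y,z\rangle$ |
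|---|---|---|---|---|---|---|
| $\langle Ba,a\rangle$ | 0 | 0 | 0 | 108 | 72 | 0 |
| $\langle Ba,b\rangle$ | 216 | 27 | 8 | 36 | 96 | 30 |
| $\langle Bb,b\rangle$ | 0 | 0 | 0 | 216 | 0 | 72 |
| $-\langle Bp,q\rangle$ | 0 | 0 | 0 | −126 | 0 | 0 |
| $-\langle d,a+b\rangle$ | 0 | 0 | 0 | −90 | −120 | −78 |
| Sum | 216 | 27 | 8 | 144 | 48 | 24 |

The last row is the expansion of $2|6x+3y+2z|^2+9|4x+y|^2$. ∎

To interpret this, regard $\xi\in\mathfrak g$ as the linear map $\xi(v)=\sum v_i\xi_i$ from $\mathbb R^3$ to $\mathbb R^3$. Then
$$\xi(v)\times\eta(v)=\sum_iv_i^2\,\sigma_i+\sum_{i<j}v_iv_j\,c_{ij}.$$
The two squares in $S$ vanish precisely when $c_{13}=-4c_{12}$ and $c_{23}=3c_{12}$. Hence, as polynomials in $v$,
$$\xi\times\eta=\Theta\,c_{12}+O\big(|\sigma|+\sqrt S\big),\qquad \Theta(v)=v_1v_2-4v_1v_3+3v_2v_3. \tag{2.1}$$
The quadratic form $\Theta$ is nondegenerate, so it has no linear factor. This prevents two nearly flat planes from sharing a line unless they are aligned.

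**Lemma 2.3.** *Let $\xi,\eta,\zeta\in\mathfrak g$ be linearly independent. If $\xi\times\eta=\Theta\,n$ and $\xi\times\zeta=\Theta\,n'$ for some $n,n'\in\mathbb R^3$, then the triple is aligned.*

*Proof.* Suppose first that the map $\xi$ has rank at least two. Its image is perpendicular to $n$ and $n'$, so these vectors are linearly dependent. Hence a nontrivial linear combination $\theta$ of $\eta$ and $\zeta$ satisfies $\xi\times\theta=0$.

Fix $v'$ with $\xi(v')\ne0$ and write $\theta(v')=\lambda\xi(v')$. If $\xi(v)$ is independent of $\xi(v')$, then evaluating at $v$ and at $v+v'$ shows that $\theta(v)=\lambda\xi(v)$. Such $v$ form a nonempty open set, so $\theta=\lambda\xi$. This contradicts linear independence.

Thus $\xi=\alpha u$ for a nonzero linear form $\alpha$ and a unit vector $u$. Since $\alpha$ does not divide $\Theta$, we have $n=n'=0$. It follows that $u\times\eta=u\times\zeta=0$. ∎

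Let $\mathcal F\subset\mathfrak g^3$ be the compact set of triples whose Gram matrix has all eigenvalues in $[\frac14,1]$. Let $D$ denote the distance in $\mathfrak g^3$ to the aligned triples.

**Proposition 2.4.** *There is $c>0$ such that, for all sufficiently small $\tau>0$,*
$$k_{\tau B}(\xi,\eta)+k_{\tau B}(\xi,\zeta)\ge c\,\tau^3D^2\qquad\text{on }\mathcal F.$$

*Proof.* Below, $\sum$ denotes the sum over the two pairs $(\xi,\eta)$ and $(\xi,\zeta)$. For $\Psi=B$, all six brackets vanish on aligned pairs, so $\rho=O(D)$ and $C_B=O(D^2)$. By Lemma 2.1 it is enough to find $\Lambda>0$ with
$$\sum\big(C_B+\Lambda|\sigma|^2\big)\ge\Lambda^{-1}D^2\qquad\text{on }\mathcal F.$$
If there is none, we obtain a convergent sequence in $\mathcal F$ along which
$$D>0,\qquad \sum|\sigma|^2=o(D^2),\qquad \sum C_B\le o(D^2). \tag{2.2}$$
At the limit both pairs commute and $\sum C_B\le0$. By Lemma 2.2, equation (2.1) and Lemma 2.3, the limit is aligned. Write it as $(\alpha u,\beta u,\gamma u)$, with linearly independent linear forms $\alpha,\beta,\gamma$. In particular $D\to0$.

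Rotating the pair $(\eta,\zeta)$ by a fixed angle preserves $\mathcal F$ and (2.2). Since $(\alpha_i,\beta_i,\gamma_i)\neq0$ for each $i$, a generic angle arranges that $(\alpha_i,\beta_i)\ne0$ and $(\alpha_i,\gamma_i)\neq 0$ for all $i$.

Each of the two pairs is then within $O(|\sigma|)$ of a commuting pair: in each factor, project the shorter vector onto the line of the longer one. The function $C_B-S$ vanishes on commuting pairs, and its gradient vanishes on aligned pairs. Therefore
$$C_B=S+O(|\sigma|D)=S+o(D^2).$$
By (2.2), $S=o(D^2)$ for both pairs.

Write each triple of the sequence as a nearest aligned triple plus $D$ times a unit vector. Along a subsequence these unit vectors converge to some $(\hat\xi,\hat\eta,\hat\zeta)$ normal to the aligned triples. In particular, $\hat\xi,\hat\eta,\hat\zeta$ take values in $u^\perp$. Dividing (2.1) by $D$ and passing to the limit gives
$$u\times(\alpha\hat\eta-\beta\hat\xi)=\Theta\,n,\qquad u\times(\alpha\hat\zeta-\gamma\hat\xi)=\Theta\,n'$$
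for some $n,n'\in\mathbb R^3$.

On the plane $\alpha=0$ these equations imply $\Theta\,(\gamma n-\beta n')=0$. On this plane $\Theta$ is not identically zero and $\beta,\gamma$ are independent, so $n=n'=0$. Consequently $\alpha\hat\eta=\beta\hat\xi$ and $\alpha\hat\zeta=\gamma\hat\xi$, which forces
$$(\hat\xi,\hat\eta,\hat\zeta)=(\alpha\omega,\beta\omega,\gamma\omega)\qquad\text{for some }\omega\in u^\perp.$$
This vector is tangent to the aligned triples, since it arises from moving $u$. It cannot also be a unit normal vector, and we have a contradiction. ∎

For small $\tau$, every $(1+\tau B)$-orthonormal triple of covectors lies in $\mathcal F$. This proves Theorem B.

## 3. A conjecture of Hopf in dimension eight

In this section we use Proposition 2.4 to prove Theorem A.

Fix a unit vector $e\in\mathbb R^3$, and let $S^1\subset G$ be the circle generated by $(e,e,e)$. The map
$$(g_1,g_2,g_3)\longmapsto\big(\mathrm{Ad}_{g_3}e,\ g_1g_3^{-1},\ g_2g_3^{-1}\big)$$
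identifies $M=G/S^1$ with $S^2\times S^3\times S^3$.

### 3.1. The metrics

We describe a covector at $g\in G$ by the element $\xi\in\mathfrak g$ recording its values on right-invariant vector fields. Its values on left-invariant fields are then recorded by $\xi'=\mathrm{Ad}_{g^{-1}}\xi$. Put $n_i=\mathrm{Ad}_{g_i}e$. The covector is pulled back from $M$ precisely when
$$\sum_i\langle\xi_i,n_i\rangle=0. \tag{3.1}$$
We call such covectors *horizontal*.

Identify $e^\perp$ with $\mathbb C$ so that $e\times w=\mathrm i w$. From now on, $\Psi$ is the symmetric endomorphism of $\mathfrak g$ that vanishes on $(\mathbb Re)^3$ and acts on $(e^\perp)^3=\mathbb C^3$ by the Hermitian matrix
$$H=\begin{pmatrix}0&1&1\\1&0&\mathrm i\\1&-\mathrm i&0\end{pmatrix}.$$
What matters about $H$ is that $H_{12}H_{23}H_{31}$ is not real.

For small $\tau,\varepsilon,\kappa\ge0$ define a cometric on $G$ by
$$Q(\xi,\xi)=\langle(1+\tau B)\xi,\xi\rangle+\langle(1+\varepsilon\Psi)\xi',\xi'\rangle+\kappa\sum_{i,j}\langle\xi_j,n_i\rangle^2. \tag{3.2}$$
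It is invariant under right translation by $S^1$ and under left translation by the diagonal $SU(2)$. It therefore induces a metric on $M$, on which $SU(2)/\{\pm1\}=SO(3)$ acts effectively by isometries. When all three parameters vanish, this metric is normal homogeneous.

For $x=(g,\xi,\eta,\zeta)\in G\times\mathfrak g^3$ put
$$\mathcal R_\kappa(\varepsilon,x)=K(\xi,\eta)+K(\xi,\zeta),$$
suppressing $\tau$ from the notation. For small parameters, $Q$-orthonormal triples lie in $\mathcal F$. By O'Neill's formula [O], it suffices to make $\mathcal R_\kappa$ positive on the horizontal triples in $G\times\mathcal F$.

**Lemma 3.1.** *For small $\tau>0$ we have $\mathcal R_0(\varepsilon,x)\ge c\,\tau^3D^2-O(\varepsilon^3)$ on $G\times\mathcal F$.*

*Proof.* On $G\times G$, give the first factor the right-invariant cometric $1+\tau B$ and the second factor the left-invariant cometric $1+\varepsilon\Psi$. Under multiplication $G\times G\to G$, the covector $\xi$ pulls back to $(\xi,\xi')$ in the respective invariant frames. Hence multiplication is a Riemannian submersion onto (3.2) with $\kappa=0$, and
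$$K(\xi,\eta)\ge k_{\tau B}(\xi,\eta)+k_{\varepsilon\Psi}(\xi',\eta').$$
Add the same inequality for $(\xi,\zeta)$. Then apply Proposition 2.4 to the terms $k_{\tau B}$ and Lemma 2.1 to the terms $k_{\varepsilon\Psi}$. ∎

### 3.2. Removing the flat tori

Let $\mathcal Z\subset G\times\mathfrak g^3$ be the compact set of all points $(g,\alpha u,\beta u,\gamma u)$ such that

- $u$ is a unit vector perpendicular to $n_1,n_2,n_3$, and
- the Gram matrix of $\alpha,\beta,\gamma\in\mathbb R^3$ has all eigenvalues in $[\frac18,2]$.

Every horizontal $x\in G\times\mathcal F$ satisfies
$$\operatorname{dist}(x,\mathcal Z)=O(D). \tag{3.3}$$
It is enough to check this when $D$ is small. Let $(\alpha u,\beta u,\gamma u)$ be a nearest aligned triple. By (3.1), the vector $(\langle u,n_i\rangle)_i$ has inner product $O(D)$ with each member of the basis $\alpha,\beta,\gamma$, so it is itself $O(D)$. Moving each $g_i$ by $O(D)$ makes it vanish.

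The last term of (3.2) is a sum of squares of vector fields $V_{ij}$, defined by $\xi(V_{ij})=\langle\xi_j,n_i\rangle$. At a point of $\mathcal Z$, all three covectors annihilate these fields, so the following general formula applies.

**Lemma 3.2.** *Let $Q_0$ be a cometric with Levi-Civita connection $\nabla$, and let $V_m$ be finitely many vector fields. Suppose the covectors $\xi,\eta$ at some point annihilate all $V_m$. Put $X=Q_0\xi$, $Y=Q_0\eta$, and*
$$A^m_{11}=\xi(\nabla_XV_m),\quad A^m_{12}=\eta(\nabla_XV_m),\quad A^m_{21}=\xi(\nabla_YV_m),\quad A^m_{22}=\eta(\nabla_YV_m).$$
*Replacing $Q_0$ by $Q_0+\kappa\sum V_m\otimes V_m$ changes $K(\xi,\eta)$ by*
$$\kappa\sum_m\Big((A^m_{12})^2+(A^m_{21})^2-A^m_{11}A^m_{22}-A^m_{12}A^m_{21}\Big)-\tfrac34\kappa^2\Big|\sum_m(A^m_{12}-A^m_{21})V_m\Big|^2,$$
*where the norm is that of the new metric.*

*Proof.* Extend $\xi,\eta$ with constant components in normal coordinates for $Q_0$. For either cometric $Q$, the functions $Q(\xi,\xi)$, $Q(\xi,\eta)$ and $Q(\eta,\eta)$ are critical at the origin. There we also have $Q\xi=X$ and $Q\eta=Y$. The cometric formula for curvature ([MMM], see also [LX, Lemma 1.2]) therefore reduces to
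$$K=\tfrac12\partial_Y^2\,Q(\xi,\xi)+\tfrac12\partial_X^2\,Q(\eta,\eta)-\partial_X\partial_Y\,Q(\xi,\eta)-\tfrac34\big|[Q\xi,Q\eta]\big|^2.$$
The functions $\xi(V_m)$ and $\eta(V_m)$ vanish at the origin, and their derivatives along $X$ and $Y$ are the entries of $A^m$. This gives the first sum. At the origin, the bracket vanishes for $Q_0$ and equals $\kappa\sum_m(A^m_{12}-A^m_{21})V_m$ for the new cometric. ∎

Write
$$\mathcal R_\kappa-\mathcal R_0=\kappa\,\Phi_\kappa .$$
The function $\Phi$ is smooth in all variables, including $\tau$ and $\kappa$.

**Lemma 3.3.** *There is $c_0>0$ such that, for all sufficiently small $\tau,\varepsilon,\kappa$ and all $z\in\mathcal Z$:*

1. *$\Phi_\kappa(\varepsilon,z)\ge c_0\,\varepsilon^2$.*
2. *The function $\Phi_\kappa(0,\cdot)$ and its differential vanish at $z$.*

*Proof.* Let $z=(g,\alpha u,\beta u,\gamma u)$. The vectors $u_i'=\mathrm{Ad}_{g_i^{-1}}u$ lie in $e^\perp$, so we may regard them as unit complex numbers.

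*A symmetry for $\varepsilon=0$.* Let $h=\exp\pi(u,u,u)$ and $h'=g^{-1}hg$, and define $\iota(y)=h\,y\,h'^{-1}$ on $G$. This map fixes $g$. It acts on covectors by $\mathrm{Ad}_h$, which is rotation by $\pi$ about $u$ in each factor.

Since $u_i'\perp e$, we have $\mathrm{Ad}_{h_i'}e=-e$, and so $n_i\circ\iota=-\mathrm{Ad}_{h_i}n_i$. Thus $\iota$ is an isometry of (3.2) when $\varepsilon=0$, for all $\tau$ and $\kappa$. Its fixed point component through $g$ is the torus
$$T=\big\{(\exp(t_1u)g_1,\ \exp(t_2u)g_2,\ \exp(t_3u)g_3)\big\}.$$
For $\varepsilon=0$ this torus is therefore totally geodesic. The covectors dual to its tangent vectors are those aligned along $u$.

*The drift.* Let $\nabla$ be the Levi-Civita connection of (3.2) with $\kappa=0$. Let $X,Y$ be dual to any two covectors $\xi=\alpha u$ and $\eta=\beta u$ at $g$, possibly equal. We claim that
$$\eta(\nabla_XV_{ij})=\varepsilon\,\varphi_i(\alpha)\,\beta_j+O\big(\varepsilon(\tau+\varepsilon)\big),\qquad \varphi_i(\alpha)=\sum_l\operatorname{Im}\big(H_{il}\,u_l'\,\overline{u_i'}\big)\,\alpha_l . \tag{3.4}$$

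Let $W$ be the right-invariant field that agrees with $V_{ij}$ at $g$. By the product rule,
$$\eta(\nabla_XV_{ij})=\beta_j\langle u,X(n_i)\rangle+\eta(\nabla_XW).$$
In the right-invariant frame, $X=(2+\tau B)\xi+\varepsilon\,\mathrm{Ad}_g\Psi\xi'$ and $X(n_i)=X_i\times n_i$. The first summand of $X$ is aligned along $u$, so
$$\langle u,X(n_i)\rangle=\varepsilon\,\big\langle u_i',(\Psi\xi')_i\times e\big\rangle=\varepsilon\,\varphi_i(\alpha).$$

It remains to estimate $E(\tau,\varepsilon)=\eta(\nabla_XW)$. For $\varepsilon=0$ the field $W$ is normal to the totally geodesic torus $T$, so $E(\tau,0)=0$.

For $\tau=0$ the cometric is the left-invariant one $2+\varepsilon\Psi$. Use primes for components in the left-invariant frame at $g$. Since $W$ commutes with left-invariant fields, the Koszul formula gives
$$2E(0,\varepsilon)=\big\langle W',\ [X',\eta']+[\xi',Y']-(2+\varepsilon\Psi)^{-1}[X',Y']\big\rangle .$$
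Put $s=[\Psi\xi',\eta']+[\xi',\Psi\eta']$. Because $[\xi',\eta']=0$, the first two brackets add up to $\varepsilon s$, while $[X',Y']=2\varepsilon s+O(\varepsilon^2)$. Hence $E(0,\varepsilon)=O(\varepsilon^2)$. As $E$ is smooth, this proves (3.4).

The linear forms $\varphi_1,\varphi_2,\varphi_3$ cannot all be zero. Otherwise the three numbers
$$H_{12}\,u_2'\overline{u_1'},\qquad H_{23}\,u_3'\overline{u_2'},\qquad H_{31}\,u_1'\overline{u_3'}$$
would be real, whereas their product is $\mathrm i$.

*Proof of (1).* Inserting (3.4) into Lemma 3.2 gives, uniformly on $\mathcal Z$,
$$\Phi_\kappa(\varepsilon,z)=\varepsilon^2\sum_i\Big(|\varphi_i(\alpha)\beta-\varphi_i(\beta)\alpha|^2+|\varphi_i(\alpha)\gamma-\varphi_i(\gamma)\alpha|^2\Big)+O\big(\varepsilon^2(\tau+\varepsilon+\kappa)\big).$$
The sum is positive, since $\alpha,\beta,\gamma$ is a basis and some $\varphi_i$ is nonzero. Compactness of $\mathcal Z$ gives (1).

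*Proof of (2).* The function $\Phi_\kappa(0,\cdot)$ is invariant under the involution of $G\times\mathfrak g^3$ induced by $\iota$. Its differential at $z$ therefore vanishes on the $(-1)$-eigenspace.

Near $z$, the fixed points of this involution are the triples over $T$ that are aligned along $u$. Along $T$ all $n_i$ remain perpendicular to $u$. By Lemma 3.2 and (3.4) with $\varepsilon=0$, the function vanishes at all these fixed points. So its differential also vanishes on the $(+1)$-eigenspace. ∎

*Proof of Theorem A.* Fix $\tau>0$ small enough for Lemmas 3.1 and 3.3. Let $x\in G\times\mathcal F$ be horizontal. By (3.3), choose $z\in\mathcal Z$ at distance $O(D)$ from $x$.

By Lemma 3.3(2), the differential of $\Phi_\kappa(\varepsilon,\cdot)$ at $z$ is $O(\varepsilon)$. Taylor's formula and Lemma 3.3(1) give
$$\Phi_\kappa(\varepsilon,x)\ge c_0\varepsilon^2-O(\varepsilon D+D^2)\ge\tfrac12c_0\varepsilon^2-c_1D^2 .$$
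Together with Lemma 3.1, this yields
$$\mathcal R_\kappa(\varepsilon,x)\ge\big(c\,\tau^3-c_1\kappa\big)D^2+\big(\tfrac12c_0\kappa-c_2\varepsilon\big)\varepsilon^2,$$
where $c_1$ and $c_2$ do not depend on $x$, $\kappa$ or $\varepsilon$.

Choose $\kappa>0$ so small that the first coefficient is positive. Then choose $\varepsilon>0$ so small that the second is positive. By O'Neill's formula, the induced metric on $M$ has $\mathrm{Ric}_2>0$. All three parameters can be taken arbitrarily small, which gives the last assertion of the theorem. ∎

*Proof of Corollary A′.* The manifold $S^2\times S^3\times S^3$ is simply connected, has dimension eight, and has Euler characteristic zero. Any circle in $SO(3)$ acts on it effectively by isometries. ∎

**Remark 3.4** (On the phase of $H$). A real matrix $H$ would not work. Complex conjugation on $e^\perp$ is induced by a rotation through $\pi$. When all $u_i'$ equal $1$, the involution $\iota$ would then be an isometry for every $\varepsilon$. The torus $T$ would project to a totally geodesic immersed $3$-torus in $M$. This is impossible under $\mathrm{Ric}_2>0$, since that torus would have positive Ricci curvature.

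**Remark 3.5** (On sectional curvature). The circle of rotations about $u$ has the $2$-torus $\{n_1=n_2=n_3=u\}/S^1$ as a fixed point component in $M$. So no metric invariant under this $SO(3)$-action has positive sectional curvature. We do not know whether $S^2\times S^3\times S^3$ admits a positively curved metric without this symmetry.
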